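# Discretization of the uniform norm and bilinear approximation: the sharp trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $N$-dimensional space of continuous functions, and let $\sigma_M$ be the error of best constrained $M$-term bilinear approximation of its Dirichlet kernel. Kosov and Temlyakov discretized the uniform norm on $X$ with constant $C\sigma_M$, using about $(M+N)N$ points. We prove that, for every integer $r\ge1$, $Cr(M+N)N^{1/r}$ points give the constant $(3\sigma_M)^r$. Both exponents are optimal for every $r$. We also reduce the number of points in their theorem under Nikol'skii inequalities from $N^{k+2}\log^2N$ to $N^{k+\varepsilon}$, and show that $\varepsilon$ cannot be removed.

## 1. Introduction

Let $\Omega$ be a compact metric space with a Borel probability measure $\mu$, and let $X\subset C(\Omega)$ be a real subspace of dimension $N$. The letter $C$ denotes absolute constants, $|\cdot|$ is the Euclidean norm on vectors, and $[n]=\{1,\dots,n\}$. Put
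$$\|f\|_S=\max_{x\in S}|f(x)|,\qquad D_m(X)=\inf_{|S|\le m}\ \sup_{0\ne f\in X}\frac{\|f\|_\infty}{\|f\|_S}.$$
The Bernstein discretization problem asks how large $m$ must be for $D_m(X)$ to stay bounded.

Let $\mathcal D_X(x,y)$ be the Dirichlet kernel of $X$, that is, the kernel of the $L_2(\mu)$-orthogonal projection onto $X$. Following [KKT, KT], define
$$\sigma_M(X)=\inf_{\mathcal W}\ \sup_{x}\|\mathcal D_X(x,\cdot)-\mathcal W(x,\cdot)\|_{1}.$$
The infimum is over kernels $\mathcal W(x,y)=\sum_{i=1}^M w_i(x)v_i(y)$, with $w_i\in C(\Omega)$ and $v_i\in L_1(\mu)$, such that $\int\mathcal W(x,y)f(y)\,d\mu(y)=0$ for all $x\in\Omega$ and $f\in X$. Whenever $\sigma_M$ appears, we assume that the $L_2(\mu)$ seminorm is a norm on $X$.

### Previous results

**Bilinear approximation.** Building on Kashin, Konyagin and Temlyakov [KKT], Kosov and Temlyakov [KT, Theorem 3.3] proved, for spaces containing the constants, that
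$$D_m(X)\le C\sigma_M(X)\quad\text{for some } m\le C(M+N)N\log((M+N)N).\tag{1}$$
Their proof discretizes the $L_1$ norm on a space of products of dimension at most $(M+N)N$. Inserting the recent $\ell_1$ sparsification theorem of Reis and Rothvoss [RR2] removes the logarithm. To my knowledge, the resulting $C(M+N)N$ is the best available bound. It is quadratic even for spaces with bounded Lebesgue constant $\sigma_0$. At the other extreme, Krieg, Pozharska, M. Ullrich and T. Ullrich [KPUU] proved $D_{2N}(X)\le C\sqrt N$ for every $X$.

**Nikol'skii and Remez inequalities.** Suppose that, for some $B,k\ge1$,
$$\|f\|_\infty\le BN^{k/q}\|f\|_q\qquad(f\in X,\ 2\le q<\infty).\tag{N}$$
Then $O(N^{k+2}\log^2N)$ points give a bounded constant [KT, Corollary 4.2]. A related hypothesis is the Remez-type inequality
$$\mu\{|f|\ge\|f\|_\infty/\sigma\}\ge 1/H\qquad(f\in X).\tag{R}$$
Under (R), a net argument shows that $O_\sigma(HN)$ random points give a bounded constant; see Dai and Prymak [DP, §5]. Under (N) this yields $N^{k+1+\varepsilon}$ points. Much better bounds are known for discretizing a fixed $L_q$ norm [Ko, DKM]. They contain factors depending on $q$, whereas the uniform norm calls for $q\asymp\log N$, and I know of no deduction of the results below from them.

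Dai and Prymak [DP] obtained the exponent $1+\varepsilon$ in two structured cases: hyperbolic-cross polynomials, and sums of spaces generated by commuting partitions. The latter result is the closest precursor of our upper bounds.

### New results

**Theorem 1.** *For every $X$ and all integers $M\ge0$, $r\ge1$,*
$$D_m(X)\le(3\sigma_M(X))^r\quad\text{for some } m\le Cr(M+N)N^{1/r}.$$

The case $r=1$ is (1) without the logarithm. When $\sigma_M$ is bounded, the theorem solves the Bernstein problem with $O_\varepsilon((M+N)N^\varepsilon)$ points instead of $O((M+N)N)$. The proof gives a linear reconstruction operator with the same norm bound.

**Theorem 2 (sharpness).** *For every integer $r\ge1$ and every $\sigma\ge9$ there is $c=c(r,\sigma)>0$ with the following property. Let $N\ge2$, $M\ge0$, $R=M+N$, and*
$$R\le m\le c\,RN^{1/r}/\log^3R.$$
*Then there is an $N$-dimensional space $X$ on a finite probability space, containing the constants, such that*
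$$\sigma_M(X)\le\sigma,\qquad D_m(X)\ge\tfrac12(\sigma/3)^{r+1}.$$

For example, fix $\sigma\ge 9$ and $\alpha\in(0,1)$ with $1/\alpha\notin\mathbb N$. Let $M$ grow at most polynomially in $N$, and let $m=\lfloor(M+N)N^\alpha\rfloor$. For large $N$, the two theorems give
$$\tfrac12(\sigma/3)^{\lceil1/\alpha\rceil}\ \le\ \sup_{\dim X=N,\ \sigma_M(X)\le\sigma}D_m(X)\ \le\ (3\sigma)^{\lceil1/\alpha\rceil}.$$

It also follows that bilinear approximation determines the exponent in the Bernstein problem.

**Corollary 3.** *Let $\beta\ge1$, and let $X_N$ be $N$-dimensional spaces whose underlying measures have full support. The following are equivalent as $N\to\infty$:*

1. *$D_{\lceil N^{\beta+\varepsilon}\rceil}(X_N)=O_\varepsilon(1)$ for every $\varepsilon>0$;*
2. *$\sigma_{\lceil N^{\beta+\varepsilon}\rceil}(X_N)=O_\varepsilon(1)$ for every $\varepsilon>0$.*

The same gain holds for random points under (R).

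**Theorem 4.** *Assume (R) with $\sigma,H\ge1$. Let $r\in\mathbb N$ and $0<\delta<1$. Let $S$ consist of*
$$m\ge CrH\big(\sigma^2N^{1/r}\log(2H)+\log(r/\delta)\big)$$
*independent points with law $\mu$. With probability at least $1-\delta$, we have $\|f\|_\infty\le2(2\sigma)^r\|f\|_S$ for all $f\in X$.*

**Corollary 5.** *Let $0<\varepsilon<1$. Under (N),*
$$D_m(X)\le C(B,k,\varepsilon)\quad\text{for some }m\le C(B,k,\varepsilon)N^{k+\varepsilon}.$$
*Conversely, for $B=18$, every $k\ge1$ and all large $N$, there is a space satisfying (N) with $D_m(X)\ge\frac12 3^{1/\varepsilon}$ for all $m\le N^{k+\varepsilon}$.*

The upper bounds extend to complex spaces by regarding $(\operatorname{Re}f,\operatorname{Im}f)$ as a real function on two copies of $\Omega$. This doubles dimensions, ranks and $H$, and costs a factor $\sqrt2$ in $\sigma$ and in the final inequality.

The main idea is to avoid discretizing the space of products. We treat a basis of $X$ as a single Euclidean-valued function and integrate it approximately against the kernel. Accuracy $\varepsilon$ costs only $C(M+N)/\varepsilon^2$ points. We then apply the same procedure to the error. After $r$ rounds the errors have multiplied, so $\varepsilon\approx N^{-1/(2r)}$ is enough.

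## 2. Quoted tools

Write $\gamma$ for standard Gaussian measure. Besides John's ellipsoid theorem, we use the following results.

**(T1)** (Lewis [Le].) If nonzero vectors $a_1,\dots,a_m$ span $\mathbb R^d$, then after an invertible linear transformation $\sum_i a_ia_i^{\mathsf T}/|a_i|=\mathrm{Id}$.

**(T2)** (Royen [Ro].) Closed symmetric convex sets satisfy $\gamma(Q\cap Q')\ge\gamma(Q)\gamma(Q')$.

**(T3)** (Reis–Rothvoss [RR1].) For each $\alpha>0$ there is $C_\alpha$ with the following property. If $Q\subset\mathbb R^n$ is symmetric and convex and $\gamma(Q)\ge e^{-\alpha n}$, then $C_\alpha Q\cap[-1,1]^n$ contains a point with at least $n/2$ coordinates in $\{-1,1\}$.

**(T4)** (Reis–Rothvoss [RR2, §5].) Let $a_1,\dots,a_n\in\mathbb R^d$, $0<\eta\le1/2$ and $n\ge3d/\eta^2$. Then the set
$$\Big\{x\in[-1,1]^n:\ \Big|\sum_i x_i|\langle a_i,v\rangle|\Big|\le\eta\sum_i|\langle a_i,v\rangle|\ \text{ for all }v\in\mathbb R^d\Big\}$$
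has volume at least $2^{-5n}$. This is their theorem on the size of the symmetrizer, applied with their section bound $p=e^{-2d}$.

**(T5)** (Kashin [Ka], Garnaev–Gluskin [GG].) For $1\le d_0\le d$ there is a $d_0$-dimensional subspace $W\subset\mathbb R^d$ such that
$$\min_{u'\in W}\|u-u'\|_\infty\le C\sqrt{\log(ed/d_0)/d_0}\;|u|\qquad(u\in\mathbb R^d).$$

## 3. A vector-valued sampling lemma

We add a vector-valued constraint to the partial-colouring scheme of [RR2]. The number of points does not depend on the dimension of the target space.

**Lemma 6.** *Let $V\subset L_1(\mu)$ have dimension at most $R$, with pointwise representatives fixed for a basis. Let $\Psi$ be a measurable map from $\Omega$ to the unit ball of a Euclidean space, and let $0<\varepsilon\le1$. There are at most $CR/\varepsilon^2$ points $y_i$ and weights $\lambda_i>0$ such that, for all $v\in V$,*
$$\sum_i\lambda_i|v(y_i)|\le(1+\varepsilon)\|v\|_1,\qquad
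\Big|\int v\Psi\,d\mu-\sum_i\lambda_iv(y_i)\Psi(y_i)\Big|\le\varepsilon\|v\|_1.\tag{2}$$

*Proof.* **One reduction step.** Let nonzero vectors $a_1,\dots,a_m$ span $\mathbb R^d$, where $d\le R$ and $m\ge24R$. Let $\psi_1,\dots,\psi_m$ be vectors of norm at most $1$. Put
$$h(v)=\sum_{i=1}^m|\langle a_i,v\rangle|,\qquad \eta=\sqrt{6R/m}\le\tfrac12.$$
We claim that some $x\in[-1,1]^m$ has at least $m/8$ coordinates equal to $-1$ and satisfies, for all $v$,
$$\Big|\sum_ix_i|\langle a_i,v\rangle|\Big|\le C\eta h(v),\qquad
\Big|\sum_ix_i\langle a_i,v\rangle\psi_i\Big|\le C\eta h(v).\tag{3}$$

The claim is invariant under invertible linear maps. By (T1), we may assume that $\sum_i|a_i|\theta_i\theta_i^{\mathsf T}=\mathrm{Id}$, where $\theta_i=a_i/|a_i|$. Taking traces gives $\sum_i|a_i|=d$. Hence $I=\{i:|a_i|\le2R/m\}$ has size $n\ge m/2=3R/\eta^2$.

Let $Q_0\subset[-1,1]^I$ be the set in (T4) for the vectors $(a_i)_{i\in I}$. Then $\gamma(Q_0)\ge2^{-5n}(2\pi e)^{-n/2}$. For $j\in[m]$ let
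$$Q_j=\Big\{x\in\mathbb R^I:\ \Big|\sum_{i\in I}x_i\langle a_i,\theta_j\rangle\psi_i\Big|\le\eta\Big\}.$$
For standard Gaussian $x$, the expected square of this norm is at most
$$\sum_{i\in I}|a_i|^2\langle\theta_i,\theta_j\rangle^2\le 2R/m=\eta^2/3.$$
Thus $\gamma(Q_j)\ge2/3$. By (T2) and $m\le2n$, the set $Q=\bigcap_{j=0}^mQ_j$ has Gaussian measure at least $e^{-Cn}$.

Take $x$ from (T3) and extend it by zero outside $I$. After replacing $x$ by $-x$ if necessary, at least $n/4\ge m/8$ coordinates equal $-1$. The first inequality in (3) follows from $x\in CQ_0$. The second follows from $x\in CQ_j$ for all $j\in[m]$ and the identity $v=\sum_j\langle a_j,v\rangle\theta_j$.

**Iteration.** The law of large numbers holds uniformly on the compact unit sphere of $V$. Hence some finite weighted set satisfies (2) with $\varepsilon/4$ in place of $\varepsilon$. Discard any point at which all of $V$ vanishes.

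While more than $C_1R/\varepsilon^2$ points remain, apply the reduction step to the functionals $a_i:v\mapsto\lambda_iv(y_i)$, within their linear span, and to $\psi_i=\Psi(y_i)$. Replace $\lambda_i$ by $(1+x_i)\lambda_i$ and discard the points of weight zero.

Each step multiplies the number of points by at most $7/8$, so the successive values of $\eta$ grow at least geometrically. If $C_1$ is large enough, the numbers $C\eta$ in (3) sum to at most $\varepsilon/4$. Throughout the process we therefore have
$$\sum_i\lambda_i|v(y_i)|\le e^{\varepsilon/2}\|v\|_1\le(1+\varepsilon)\|v\|_1.$$
The total vector-valued error is at most $(\varepsilon/4+2\cdot\varepsilon/4)\|v\|_1$. ∎

## 4. Proofs of Theorem 1 and Corollary 3

A *sampling operator with $m$ nodes* is a map $g\mapsto\sum_{i=1}^m g(\xi_i)\varphi_i$ with $\varphi_i\in C(\Omega)$. All operator norms are taken on $C(\Omega)$.

**Proposition 7.** *Let $T$ be an operator on $C(\Omega)$ of rank at most $R$, with $\|T\|\le\sigma$ and $Tf=f$ for $f\in X$. For every $r\in\mathbb N$ there is a sampling operator $A$ with at most $CrRN^{1/r}$ nodes such that*
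$$Af=f\ \ (f\in X),\qquad \operatorname{range}A\subset\operatorname{range}T,\qquad\|A\|\le(11\sigma/4)^r.$$

*Proof.* Note that $\sigma\ge1$ and $R\ge N$.

**Initial points.** We use a standard maximal-volume argument (compare [KPUU]). Write a basis of $X$ as a map $\Phi:\Omega\to\mathbb R^N$. Choose $z_1,\dots,z_{2N}$ maximizing $\det\sum_k\Phi(z_k)\Phi(z_k)^{\mathsf T}$, and change the basis so that this matrix is the identity.

Adding any point $x$ raises the determinant to $1+|\Phi(x)|^2$. By the Cauchy–Binet formula, the $2N+1$ determinants obtained by then deleting one point sum to $(N+1)(1+|\Phi(x)|^2)$. Each is at most $1$, so $|\Phi(x)|\le1$. Put
$$\theta(g)=\sum_kg(z_k)\Phi(z_k),\qquad P_0g=\langle\Phi,\theta(g)\rangle.$$
Then $P_0f=f$ on $X$, and $|\theta(g)|\le\sqrt{2N}\,\|g\|_\infty$.

**Successive corrections.** By the Riesz representation theorem there is a probability measure $\nu$ such that
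$$Tg(x)=\int\mathcal K(x,y)g(y)\,d\nu(y),\qquad \mathcal K(x,y)=\sum_iw_i(x)v_i(y).$$
Here the $w_i$ form a basis of the range of $T$, and the $v_i$ are linearly independent in $L_1(\nu)$. For each $x$, the function $\mathcal K(x,\cdot)$ lies in $V=\operatorname{span}\{v_i\}$ and has $L_1(\nu)$ norm at most $\sigma$.

Let $\varepsilon=\frac14N^{-1/(2r)}$ and $\Phi_0=\Phi$. Suppose that $\Phi_{j-1}$ is continuous and $|\Phi_{j-1}|\le(\varepsilon\sigma)^{j-1}$. Apply Lemma 6 to $V$ and $\Phi_{j-1}/(\varepsilon\sigma)^{j-1}$. With the resulting points and weights, define
$$T_jg(x)=\sum_i\lambda_i\mathcal K(x,y_i)g(y_i),\qquad E_j=T-T_j,\qquad\Phi_j=E_j\Phi_{j-1},$$
where $E_j$ acts coordinatewise. By (2),
$$\|T_j\|\le\tfrac54\sigma,\qquad\|E_j\|\le\tfrac94\sigma,\qquad|\Phi_j|\le(\varepsilon\sigma)^j.$$

Now set
$$A_0=0,\qquad A_j=T_j+E_jA_{j-1},\qquad A=A_r+E_r\cdots E_1P_0.$$
The function $A_jg$ depends only on the values of $g$ at the nodes of $T_1,\dots,T_j$. So $A$ is a sampling operator with at most $2N+CrR/\varepsilon^2$ nodes, and its range lies in that of $T$.

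For $f\in X$ we have $f-T_jf=E_jf$, and hence $f-A_jf=E_j(f-A_{j-1}f)$. It follows that
$$f-A_rf=E_r\cdots E_1f=E_r\cdots E_1P_0f,$$
which means $Af=f$.

Finally, since $\sigma\ge1$,
$$\|A_r\|\le\tfrac54\sigma\sum_{j=0}^{r-1}(\tfrac94\sigma)^j\le(\tfrac94\sigma)^r.$$
Also $E_r\cdots E_1P_0g=\langle\Phi_r,\theta(g)\rangle$, so this operator has norm at most $\sqrt{2N}(\varepsilon\sigma)^r\le(\sigma/2)^r$. The sum of the two bounds is at most $(11\sigma/4)^r$. ∎

*Proof of Theorem 1.* For each admissible $\mathcal W$, the kernel $\mathcal D_X-\mathcal W$ defines an operator $T$ of rank at most $M+N$ that fixes $X$ pointwise. In particular $\sigma_M(X)\ge1$. Choose $\mathcal W$ with $\|T\|\le\frac{12}{11}\sigma_M(X)$, and let $S$ be the set of nodes of the operator $A$ from Proposition 7. For $f\in X$, extend $f|_S$ to a continuous function $g$ with $\|g\|_\infty=\|f\|_S$. Then
$$\|f\|_\infty=\|Ag\|_\infty\le(3\sigma_M(X))^r\|f\|_S.\qquad∎$$

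**Remark.** If $T$ is a projection onto $X$ of norm $\lambda$, then $A$ is a sampling projection onto $X$ with at most $CrN^{1+1/r}$ nodes. Hence every $N$-dimensional real normed space with absolute projection constant $\lambda$ is $(3\lambda)^r$-isomorphic to a $(3\lambda)^r$-complemented subspace of $\ell_\infty^m$, with $m\le CrN^{1+1/r}$.

*Proof of Corollary 3.* Theorem 1, with $M=\lceil N^{\beta+\varepsilon/2}\rceil$ and $r>2/\varepsilon$, shows that the second statement implies the first. For the converse we prove that $\sigma_m(X)\le D_m(X)$ when $\mu$ has full support.

Suppose that $\|f\|_\infty\le D\max_{j\le m}|f(\xi_j)|$ on $X$, and let $\Phi$ be an orthonormal basis. By duality, $\Phi(\Omega)\subset D\operatorname{conv}\{\pm\Phi(\xi_j)\}$. Triangulate this polytope without adding vertices. Barycentric coordinates give continuous functions $a_j$ with
$$\Phi(x)=\sum_ja_j(x)\Phi(\xi_j),\qquad\sum_j|a_j(x)|\le D.$$

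For any $\delta>0$ there is $v_j\in L_1(\mu)$ with $\int v_j\Phi\,d\mu=\Phi(\xi_j)$ and $\|v_j\|_1\le1+\delta$. Indeed, take the normalized indicator of a small neighbourhood of $\xi_j$ and add a small correction from $X$. The kernel
$$\mathcal W(x,y)=\sum_{j\le m}a_j(x)\big(\mathcal D_X(\xi_j,y)-v_j(y)\big)$$
is admissible, and $\mathcal D_X-\mathcal W=\sum_ja_j(x)v_j(y)$. Thus $\sigma_m(X)\le(1+\delta)D$. ∎

## 5. Proof of Theorem 2

We build a space on $r+2$ layers. Given a small sample set, we place a peak at an unsampled point of the top layer. Its effect on the sampled points of each intermediate layer is cancelled using the next layer. The amplitude drops by a factor $\lambda=\sigma/3$ from each layer to the next.

### Parameters

Put
$$\eta=\frac{\lambda^{-r-1}}{20},\quad n=\Big\lfloor\frac{R-1}{r+1}\Big\rfloor,\quad b=\Big\lfloor\frac{\eta n}{12}\Big\rfloor,\quad K=2\Big\lceil\frac mb\Big\rceil,\quad s=\Big\lceil\frac{6\log_2R}{\eta}\Big\rceil,\quad\Delta=s(Ks)^r.$$
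The hypothesis gives $\log^3R\le cN^{1/r}$. By taking $c$ small, we may therefore assume that $N$ is as large as we wish in terms of $r$ and $\sigma$. Then $b\ge1$, $K\le C(r,\sigma)m/R$, and
$$\Delta\le C(r,\sigma)\,c^rN/\log R.\tag{4}$$
In particular, for small $c$ we have $\Delta\le\eta n/6$, and the set $J=[n]\times[K]$ has at most $R^2$ elements.

### Random maps between the layers

Choose maps $\pi_0,\dots,\pi_r:J\times[s]\to[n]$ with all values independent and uniform. The $s$ values $\pi_\ell(e,a)$, counted with multiplicity, are called the *$\ell$-neighbours* of $e\in J$. For $e_0\in J$ define
$$G_0=\{e_0\},\qquad I_{\ell+1}=\pi_\ell(G_\ell\times[s]),\qquad G_{\ell+1}=I_{\ell+1}\times[K]\qquad(0\le\ell\le r).$$
Thus $|I_{\ell+1}|\le s(Ks)^\ell\le\Delta$. With positive probability, the following hold for all $0\le\ell\le r$.

**(a)** If $B\subset[n]$ and $|B|\le2b$, then at most $b$ elements of $J$ have $\eta s$ or more $\ell$-neighbours in $B$.

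**(b)** For all $e_0,e\in J$, fewer than $\eta s$ of the $\ell$-neighbours of $e$ lie in $\pi_\ell((G_\ell\setminus\{e\})\times[s])$.

To see this, recall that by Chernoff's bound a binomial variable with $s$ trials and success probability at most $\eta/6$ reaches $\eta s$ with probability at most $2^{-\eta s}\le R^{-6}$. A union bound over sets $B$ of size $2b$ and $b$-element subsets of $J$ shows that (a) fails with probability at most
$$(r+1)\,n^{2b}|J|^bR^{-6b}\le1/R.$$
In (b), the target set has at most $\Delta$ elements and is independent of $\pi_\ell(e,\cdot)$. So (b) fails with probability at most $(r+1)|J|^2R^{-6}\le1/R$. Fix maps satisfying (a) and (b).

### A space with bounded Lebesgue constant

Let $\Omega_0=\{0,\dots,r+1\}\times J$. The set $\{\ell\}\times J$ is *layer* $\ell$, and $\{\ell\}\times\{i\}\times[K]$ is *block* $(\ell,i)$. Define averaging maps $\mathsf A_\ell:\mathbb R^n\to\mathbb R^J$ by
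$$(\mathsf A_\ell w)(e)=\frac1s\sum_{a=1}^sw(\pi_\ell(e,a)).$$
Let $\Pi:\mathbb R^J\to\mathbb R^J$ subtract the mean on each set $\{i\}\times[K]$. In the uniform norm, $\|\mathsf A_\ell\|\le1$ and $\|\Pi\|\le2$.

Put $d=(r+1)n$. For $u=(u_1,\dots,u_{r+1})\in(\mathbb R^n)^{r+1}=\mathbb R^d$ and $e=(i,j)\in J$, define
$$f_u(\ell,e)=\begin{cases}(\mathsf A_0u_1)(e),&\ell=0,\\ \lambda^{-\ell}\big(u_\ell(i)+(\Pi\mathsf A_\ell u_{\ell+1})(e)\big),&1\le\ell\le r,\\ \lambda^{-r-1}u_{r+1}(i),&\ell=r+1.\end{cases}$$
Since $\lambda\ge3$, we have $\|f_u\|_\infty\le\|u\|_\infty$. For $\ell\ge1$, the mean of $f_u$ on block $(\ell,i)$ is $\lambda^{-\ell}u_\ell(i)$. Hence $Y_0=\{f_u:u\in\mathbb R^d\}$ has dimension $d$.

For a function $g$ on $\Omega_0$, let $\bar g_\ell\in\mathbb R^n$ list its block means in layer $\ell$. Set $Pg=f_u$ with $u_\ell=\lambda^\ell\bar g_\ell$. This is a projection onto $Y_0$, and
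$$\|Pg\|_\infty\le(1+2\lambda)\max_\ell\|\bar g_\ell\|_\infty.\tag{5}$$

We next show that $P$ is a limit of orthogonal projections. Give each point of layer $\ell$ the weight $t^\ell$. On each block, constants are orthogonal to functions of mean zero. So, up to a term independent of $u$, the weighted squared distance from $g$ to $f_u$ equals
$$\sum_{\ell=1}^{r+1}t^\ell\Big(K|\bar g_\ell-\lambda^{-\ell}u_\ell|^2+t^{-1}q_\ell(u_\ell)\Big).$$
Here $q_\ell$ is a nonnegative quadratic polynomial that comes from layer $\ell-1$ and does not depend on $t$. As $t\to\infty$, the minimizing $u_\ell$ tends to $\lambda^\ell\bar g_\ell$. Thus there is a probability measure $\mu_0$ of full support for which the orthogonal projection onto $Y_0$ has norm at most $2+2\lambda$ on $C(\Omega_0)$.

### Hiding a peak

**Claim.** *For every $S\subset\Omega_0$ with $|S|\le m$ there is $u\in\mathbb R^d$ such that*
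$$|u|^2\le(r+1)\Delta,\qquad\|f_u\|_\infty\ge1-4\eta,\qquad\|f_u\|_S\le\lambda^{-r-1}.$$

*Proof.* Call a block *heavy* if it contains more than $K/2$ points of $S$. There are at most $2m/K\le b$ heavy blocks.

We first define the sets to be avoided. Start with $B_{r+1}=\varnothing$. For $\ell=r,\dots,0$, let $F_\ell$ consist of those $e\in J$ with at least $\eta s$ of their $\ell$-neighbours in $B_{\ell+1}$. If $\ell\ge1$, let $B_\ell$ consist of those $i$ for which block $(\ell,i)$ is heavy or $\{i\}\times[K]$ meets $F_\ell$. By (a) and induction, $|F_\ell|\le b$ and $|B_\ell|\le2b$.

Since $|J|=nK>m+b$, we can choose $e_0\notin F_0$ with $(0,e_0)\notin S$. Let $G_\ell,I_\ell$ be the corresponding sets, and let $z_0$ be the indicator of $e_0$.

Suppose that $\ell\le r$ and that $z_\ell:J\to\{0,\pm1\}$ is supported in $G_\ell\setminus F_\ell$. For each $i\in I_{\ell+1}\setminus B_{\ell+1}$, choose $e\in G_\ell$ having $i$ as an $\ell$-neighbour, and put $u_{\ell+1}(i)=z_\ell(e)$. Put $u_{\ell+1}=0$ elsewhere. Then
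$$\|\mathsf A_\ell u_{\ell+1}-z_\ell\|_\infty\le4\eta.\tag{6}$$
To verify this, fix any $e\in J$ and disregard the fewer than $\eta s$ neighbours described in (b). Each remaining neighbour $i$ satisfies $u_{\ell+1}(i)=z_\ell(e)$, unless $z_\ell(e)\ne0$ and $i\in B_{\ell+1}$. If $z_\ell(e)\ne0$, then $e\notin F_\ell$, so there are fewer than $\eta s$ such further exceptions. Each exceptional neighbour contributes an error of at most $2/s$. This proves (6).

If $\ell<r$, we define $z_{\ell+1}$ as follows. For each $i\notin B_{\ell+1}$, choose signs $\omega_{ij}$, $j\in[K]$, that sum to zero and equal $-1$ whenever $(\ell+1,i,j)\in S$. This is possible because the block is not heavy and $K$ is even. Put $z_{\ell+1}(i,j)=\omega_{ij}u_{\ell+1}(i)$ for these $i$, and $z_{\ell+1}(i,j)=0$ for $i\in B_{\ell+1}$. This function is supported in $G_{\ell+1}\setminus F_{\ell+1}$, so the construction continues.

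Each $u_\ell$ has at most $\Delta$ nonzero entries, all equal to $\pm1$, which gives the bound on $|u|$. By (6), $f_u(0,e_0)\ge1-4\eta$. It remains to bound $f_u$ on $S$.

- In layer $0$, (6) gives $|f_u|\le4\eta$ on $S$.
- In layers $1\le\ell\le r$, we have $\Pi z_\ell=z_\ell$, and $u_\ell(i)+z_\ell(i,j)=0$ at every sampled point. Hence (6) gives $|f_u|\le8\eta$ on $S$.
- In layer $r+1$, we have $|f_u|\le\lambda^{-r-1}$ everywhere.

Since $8\eta\le\lambda^{-r-1}$, the claim follows. ∎

### Adjusting the dimension

Let $d_0=\min(d,N-1)$. Take $W$ from (T5) and put $X_0=\{f_u:u\in W\}$. This space does not depend on $S$. By (4), if $c$ is small, each vector $u$ from the Claim has an approximant $u'\in W$ with
$$\|u-u'\|_\infty\le C\sqrt{(r+1)\Delta\log(eR)/N}\le\eta.$$
(If $d_0=d$, take $u'=u$.) Consequently
$$D_m(X_0)\ge\frac{1-5\eta}{\lambda^{-r-1}+\eta}\ge\tfrac12\lambda^{r+1}.$$

Let $\Omega=(\Omega_0\times\{\pm1\})\sqcup\Omega'$, where $|\Omega'|=N-1-d_0$. Let $X$ consist of the functions that are arbitrary on $\Omega'$ and have the form
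$$(x,\omega)\mapsto a+\omega f(x),\qquad a\in\mathbb R,\ f\in X_0,$$
on $\Omega_0\times\{\pm1\}$. Define $Y$ in the same way from $Y_0$. Then $1\in X\subset Y$, $\dim X=N$, and $\dim Y-\dim X=d-d_0\le M$. Projecting sample points to $\Omega_0$, and using functions with $a=0$ that vanish on $\Omega'$, shows that $D_m(X)\ge D_m(X_0)$.

Let $\mu$ be a probability measure that is positive on $\Omega'$ and equals the same positive multiple of $\mu_0$ on both copies of $\Omega_0$. The constant part, the odd part and the $\Omega'$ part of $Y$ are mutually orthogonal. So the orthogonal projection onto $Y$ has norm at most $3+2\lambda\le\sigma$. Taking $\mathcal W=-\mathcal D_{Y\ominus X}$ gives $\mathcal D_X-\mathcal W=\mathcal D_Y$, and hence $\sigma_M(X)\le\sigma$. Theorem 2 is proved. ∎

We record one more property of this example. Regard each point of $\Omega'$ as a block, so that $\Omega$ has at most $2(r+2)n+N\le4R$ blocks. By (5) and the identity $\max_\pm|a\pm t|=|a|+|t|$, the uniform norm of any $f\in X$ is at most $\sigma$ times its largest absolute block mean. Let $\nu$ be the probability measure that gives all blocks equal mass and is uniform on each. Hölder's inequality yields
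$$\|f\|_\infty\le\sigma(4R)^{1/q}\|f\|_{L_q(\nu)}\qquad(f\in X,\ q\ge1).\tag{7}$$

## 6. Proofs of Theorem 4 and Corollary 5

Here Lemma 6 is replaced by a version of the PAC-Bayesian margin bound of Langford and Shawe-Taylor [LS] and McAllester [Mc]. We include the proof.

**Lemma 8.** *Let $\Psi:\Omega\to\mathbb R^N$ be continuous with $|\Psi|\le1$. Let $H\ge1$ and $\varepsilon,\delta\in(0,1)$. Draw $n\ge CH(\varepsilon^{-2}\log(2H)+\log(1/\delta))$ independent points $\xi_i$ with law $\mu$. With probability at least $1-\delta$, every $\theta\in\mathbb R^N$ satisfies*
$$\mu\Big\{|\langle\Psi,\theta\rangle|>\max_i|\langle\Psi(\xi_i),\theta\rangle|+\varepsilon|\theta|\Big\}<\frac1H.$$

*Proof.* Put $\phi=(\Psi,-1)/\sqrt2$ and $t=\sqrt{2\log(16H)}$. For $w\in\mathbb R^{N+1}$ let
$$U_w=\{x:\langle\phi(x),w\rangle>t\},\qquad Z(w)=\tfrac n2\mu(U_w)-\#\{i:\xi_i\in U_w\}.$$
With $p=\mu(U_w)$, we have $\mathbb Ee^{Z(w)}=e^{np/2}(1-(1-e^{-1})p)^n\le1$. By Fubini's theorem and Markov's inequality, $\int e^Z\,d\gamma\le1/\delta$ with probability at least $1-\delta$. Fix such a sample, and let $G$ be a standard Gaussian vector. A change of variables and Jensen's inequality give, for every $w$,
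$$\mathbb E_GZ(w+G)\le|w|^2/2+\log(1/\delta).\tag{8}$$

By homogeneity assume $|\theta|=1$. Put $\tau=\max_i|\langle\Psi(\xi_i),\theta\rangle|\le1$ and $w=\sqrt2\,t\varepsilon^{-1}(\theta,\tau)$. Then
$$U_w=\{\langle\Psi,\theta\rangle>\tau+\varepsilon\},\qquad|w|^2\le4t^2/\varepsilon^2,\qquad\langle\phi(\xi_i),w\rangle\le0.$$
Each point of $U_w$ lies in $U_{w+G}$ with probability at least $1/2$. Each $\xi_i$ lies there with probability at most $e^{-t^2/2}=1/(16H)$. So (8) gives
$$\mu(U_w)\le\frac1{4H}+\frac{8t^2\varepsilon^{-2}+4\log(1/\delta)}{n}<\frac1{2H}.$$
Adding the same bound for $-\theta$ finishes the proof. ∎

*Proof of Theorem 4.* By John's theorem, choose a basis $\Phi$ such that every $f=\langle\Phi,\theta\rangle$ satisfies $|\theta|\le\|f\|_\infty\le\sqrt N|\theta|$. Let $\varepsilon=N^{-1/(2r)}/(2\sigma)$. Split the sample into $r$ batches, each large enough for Lemma 8 with failure probability $\delta/r$. Let $S_j$ be the union of the first $j$ batches. Define
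$$L_0=0,\qquad L_{j+1}=\sigma(2L_j+1),\qquad\rho_j=\sqrt N(\sigma\varepsilon)^j.$$
We show by induction that, with probability at least $1-j\delta/r$,
$$\|f\|_\infty\le L_j\|f\|_{S_j}+\rho_j|\theta|\qquad\text{for all }f=\langle\Phi,\theta\rangle.\tag{9}$$
For $j=0$ the first term is absent, and (9) holds by the choice of $\Phi$.

Condition on the first $j$ batches and assume (9). Let $Q=L_j\operatorname{conv}(\pm\Phi(S_j))$, with $Q=\{0\}$ if $j=0$. Comparing support functions, (9) says that each $\Phi(x)$ is within Euclidean distance $\rho_j$ of $Q$. Let $p(x)$ be the point of $Q$ nearest to $\Phi(x)$. The map $\Psi=(\Phi-p)/\rho_j$ is continuous and satisfies $|\Psi|\le1$. Apply Lemma 8 to $\Psi$ and the next batch.

Put $\tau=\|f\|_{S_{j+1}}$. We have $|\langle p,\theta\rangle|\le L_j\tau$ everywhere, and hence $\rho_j|\langle\Psi,\theta\rangle|\le(L_j+1)\tau$ on the new batch. By the lemma,
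$$|f|\le(2L_j+1)\tau+\varepsilon\rho_j|\theta|$$
outside a set of measure less than $1/H$. By (R), this bound holds at some point where $|f|\ge\|f\|_\infty/\sigma$. This proves (9) for $j+1$.

Finally, $L_r\le(2\sigma)^r$ and $\rho_r|\theta|=2^{-r}|\theta|\le\frac12\|f\|_\infty$. Moving this last term to the left side of (9) proves the theorem. ∎

*Proof of Corollary 5.* Put
$$q=2+\frac{\varepsilon\log N}{4\log(2B)},\qquad H=2B^qN^k\le2B^2N^{k+\varepsilon/4}.$$
If $f\in X$ and $\|f\|_\infty=1$, then (N) gives $\int|f|^q\,d\mu\ge2/H$, so $\mu\{|f|^q\ge1/H\}\ge1/H$. Thus (R) holds with $\sigma=H^{1/q}\le(2B)^{1+4k/\varepsilon}$. Theorem 4, with $r=\lceil4/\varepsilon\rceil$ and $\delta=1/2$, gives the upper bound.

For the lower bound, apply Theorem 2 with
$$\sigma=9,\qquad R=\lfloor N^k\rfloor,\qquad m=\lfloor N^{k+\varepsilon}\rfloor,\qquad r=\lceil1/\varepsilon\rceil-1.$$
Since $1/r>\varepsilon$, its hypothesis holds for large $N$. By (7), the resulting space satisfies (N) with $B=18$ for the measure $\nu$, while $D_m(X)\ge\frac12 3^{r+1}\ge\frac12 3^{1/\varepsilon}$. ∎

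**An application.** Dai and Prymak [DP, §5] show that hyperbolic-cross polynomials of level $n$ on $\mathbb T^d$ satisfy (R) with $\sigma=(C/\varepsilon)^d$ and $H=(C/\varepsilon)^dn^{1+\varepsilon}$. Apply Theorem 4 with $r=\lceil1/\varepsilon\rceil$ and rescale $\varepsilon$. This recovers their theorem that $C(d,\varepsilon)n^{1+\varepsilon}\log(2/\delta)$ random points discretize the uniform norm with probability at least $1-\delta$. It also improves their constant from $\exp(C_d\varepsilon^{-d})$ to $\exp(Cd\,\varepsilon^{-1}\log(2/\varepsilon))$.
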